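\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\LP}{\mathsf{P}}
\newcommand{\LQ}{\mathsf{Q}}

\begin{document}

\title{An Exact Quantization of the Boundary of Flat Spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We quantize exactly the Gibbons-Hawking action of a closed, timelike boundary of flat four-dimensional spacetime, with no symmetry imposed on the boundary. If the boundary exists at all times, then continuity, unitarity and Poincar\'e invariance imply that its maximal area, a Lorentz invariant determined by its mass, has a positive spectrum with the equal spacing $4\pi^2$ in Planck units. The same theory gives exactly thermal fluctuations at the Unruh temperature. Neither the spacing nor the temperature involves an adjustable parameter, and the boost angle is unbounded.
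\end{abstract}

\section{Introduction}

Half a century ago Bekenstein suggested that the horizon area of a black hole is quantized in equal steps, and soon afterwards Unruh found that an observer with proper acceleration $a$ experiences the vacuum as a heat bath with temperature $a/2\pi$. \cite{bek,unruh} M\"akel\"a has proposed that both a discrete area spectrum and the Unruh effect already follow from the gravitational action of {\it flat} spacetime. \cite{mak} That action consists of the Gibbons-Hawking boundary term \cite{gh} alone. Evaluating it for a rigid, uniformly accelerating plane, he obtained the area eigenvalues
\begin{equation}\label{old}
A=\frac{16\pi^2}{L}(n_1+n_2+\cdots+n_N),
\end{equation}
where the $n_j$ are integers, and $L$ is the length of an interval to which the boost angle is confined.

Two difficulties are pointed out in Ref.~\cite{mak} itself. The negative eigenvalues have to be discarded by hand, and the temperature of the model equals $a/2\pi$ only if $L$ is fitted to the value $4\pi^2/\ln 2$. The bound on the boost angle persists in the later work, \cite{mak2,mak3} where it leads to a maximum energy for massive particles. Moreover, the plane is never allowed to bend, and its motion is prescribed in advance.

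In this paper we keep the action, but take the boundary to be closed and let the action determine its shape and its motion. We shall see that the resulting non-linear field theory can be solved and quantized exactly, with full Poincar\'e invariance. Every solution ends on a copy of its initial surface, translated by four times its four-momentum. Up to a phase, there is only one unitary and Poincar\'e invariant way to continue the motion without a jump. As a consequence the maximal area, which we define in Section 3, has the spectrum
\begin{equation}\label{new}
A=4\pi^2(N+\epsilon),\qquad N=0,1,2,\dots,
\end{equation}
where the offset $\epsilon\in(0,1]$ is given by that phase. We then recover the accelerating plane as a local limit, and calculate the fluctuations of a uniformly accelerating part of the boundary in closed form. Their temperature is $a/2\pi$, with nothing fitted.

The boundary dynamics of flat four-dimensional spacetime has previously been studied to second order in the fluctuations by Asante, Dittrich and Haggard. \cite{adh} The same action is known as a brane action, \cite{drt} and a spherical, charged version has been quantized in Ref.~\cite{cmr}. Louko and M\"akel\"a obtained a discrete spectrum from the unitary evolution of the spherical Schwarzschild throat, \cite{lm} and this is the closest precedent for our mechanism. A discrete area operator also appears, in a different setting, in Chandrasekaran's quantization of gravity on null cones. \cite{cha}

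Several of our tools are borrowed. The support function, and the quadratic expression it gives for the integrated mean curvature in four Euclidean dimensions, belong to classical convex geometry. \cite{sch} A related Legendre transformation underlies Galileon duality. \cite{dft} The linear equation at which we arrive also governs small perturbations of vacuum bubbles \cite{gv} and the gravitational field at spatial infinity, where its solutions and their antipodal symmetry are well understood. \cite{tro} The vacuum of its oscillating modes was studied in Refs.~\cite{gv,bem}, and our treatment of its zero modes is patterned on Staruszkiewicz's theory of the Coulomb field. \cite{sta} Our contribution is to show that this linear theory is the exact theory of the boundary of flat spacetime, and to derive from it the continuation law, the spectrum \eqref{new}, and the thermal fluctuations of the boundary.

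We set $\hbar=G=c=k_B=1$ and use the signature $(-,+,+,+)$. All Lorentz transformations are proper and orthochronous.

\section{Action}

We denote the points of Minkowski spacetime by $x=(T,\mathbf X)=(T,X,Y,Z)$, and call its timelike boundary a {\it wall}. Let $n$ be the unit normal of the wall pointing into spacetime, and define the linear map $\kappa$ by $dn=\kappa\,dx$. Since the bulk is flat, the gravitational action is
\begin{equation}\label{GH}
S=\frac1{8\pi}\int K\,dV=-\frac1{8\pi}\int\tr\kappa\,dV.
\end{equation}
For the hypersurface $X^2-T^2=1/a^2$, with spacetime on the side away from the Rindler horizon, we have $\tr\kappa=a$. A piece with area $A$ then contributes $-A/8\pi$ per unit boost angle, which is the action of Ref.~\cite{mak}. In our model the metric stays flat, and the position of the wall is the dynamical variable.

The normal $n$ lies on the hyperboloid $n\cdot n=1$, which is the three-dimensional de Sitter space. We denote its covariant derivative by $\nabla$ and its volume element by $d\mu$. Wherever $\kappa$ is invertible, we may use $n$ as a coordinate on the wall, and define the {\it support function}
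\begin{equation}
h(n):=x\cdot n.
\end{equation}
Because $n\cdot dx=0$, we have $dh=x\cdot dn$, and so the wall is recovered from $h$ as
\begin{equation}\label{wall}
x=hn+\nabla h.
\end{equation}
Differentiation gives
\begin{equation}
dx=r\,dn,\qquad r^i{}_j:=\nabla^i\nabla_jh+h\,\delta^i_j.
\end{equation}
Hence $\kappa=r^{-1}$ and $dV=|\det r|\,d\mu$. For a $3\times3$ matrix,
\begin{equation}
\tr(r^{-1})=\frac{\sigma}{\det r},\qquad
\sigma:=\frac12\left[(\tr r)^2-\tr(r^2)\right].
\end{equation}
Our basic example is a closed convex surface which accelerates inwards, with spacetime outside of it. It has $\det r<0$. The determinants therefore cancel in Eq.~\eqref{GH}, leaving
\begin{equation}\label{sigma}
S=\frac1{8\pi}\int\sigma\,d\mu.
\end{equation}
Where $\det r>0$, the same expression is the Gibbons-Hawking action of a spacetime lying on the side of $-n$.

The Ricci tensor of the hyperboloid is twice its metric, which implies
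\begin{equation}
\nabla_i\left(\Box h\,\nabla^ih-\nabla_jh\,\nabla^i\nabla^jh\right)
=(\Box h)^2-\nabla_i\nabla_jh\,\nabla^i\nabla^jh-2\nabla h\cdot\nabla h.
\end{equation}
Up to a divergence, then, $\sigma=\nabla h\cdot\nabla h+2h\Box h+3h^2$. Integrating by parts once more and dropping the surface terms we get:
\begin{equation}\label{free}
S=\frac1{8\pi}\int\left(-\nabla h\cdot\nabla h+3h^2\right)d\mu.
\end{equation}
No expansion has been made. {\it The Gibbons-Hawking action of flat four-dimensional spacetime is the action of a free field on the space of the normals}, with the field equation
\begin{equation}\label{KG}
\Box h+3h=0.
\end{equation}

From now on a wall means the image, under Eq.~\eqref{wall}, of a smooth function $h$ defined on the whole hyperboloid, and its action is that of Eq.~\eqref{free}. This admits walls with cusps, where $\det r=0$, and with self-intersections. Allowing them is a part of the definition of the model. The Lorentz group acts on $h$ as on a scalar field, and the translation by a vector $b$ adds to $h$ the solution $b\cdot n$.

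\section{Hamiltonian}

We write the normal as
\begin{equation}
n=(-\sinh\phi,\ \omega\cosh\phi),
\end{equation}
where $\omega$ is a point of the unit two-sphere. The {\it boost angle} $\phi$ takes all real values, and $v:=\tanh\phi$ is the inward velocity of the wall. The gradient, the Laplacian and the average on the sphere are denoted by $D$, $\Delta$ and $\langle\,\cdot\,\rangle$. In terms of
\begin{equation}\label{plane}
f(v,\omega):=\frac{h}{\cosh\phi}=vT+\omega\cdot\mathbf X
\end{equation}
and its derivative $f_v$, Eq.~\eqref{wall} reads:
\begin{equation}\label{TX}
T=f_v,\qquad \mathbf X=(f-vf_v)\,\omega+Df.
\end{equation}
The action becomes, up to a surface term,
\begin{equation}
S=\frac1{8\pi}\int\left[\frac{f_v^2}{1-v^2}-\frac{|Df|^2-2f^2}{(1-v^2)^2}\right]dv\,d\omega.
\end{equation}
The momentum conjugate to $f$ is $\Pi=f_v/[4\pi(1-v^2)]$, and the Hamiltonian generating the evolution in $v$ is
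\begin{equation}
H=\int\left[2\pi(1-v^2)\Pi^2+\frac{|Df|^2-2f^2}{8\pi(1-v^2)^2}\right]d\omega.
\end{equation}
It gives the equation of motion
\begin{equation}\label{eom}
(1-v^2)f_{vv}+2vf_v=(\Delta+2)f.
\end{equation}
The symplectic product of two solutions is
\begin{equation}
\Omega(f,\tilde f)=\frac{\langle f\tilde f_v-\tilde ff_v\rangle}{1-v^2}.
\end{equation}
Being a multiple of the Klein-Gordon product of Eq.~\eqref{KG}, it is conserved and Lorentz invariant. A translation corresponds to the solution $f_b=b^0v+\mathbf b\cdot\omega$, and its Noether charge $b\cdot P=\Omega(f_b,f)$ defines the {\it four-momentum} $P=(E,\mathbf P)$. At $v=0$ we find:
\begin{equation}\label{EP}
E=\langle f\rangle,\qquad\mathbf P=\langle\omega f_v\rangle.
\end{equation}

Eq.~\eqref{eom} may be solved by means of real, orthonormal spherical harmonics $Y_{lm}$, as in Ref.~\cite{tro}. We put
\begin{equation}
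\lambda_l:=(l-1)l(l+1)(l+2).
\end{equation}
If $y(v)$ solves Legendre's equation of degree $l$, the function $g:=(1-v^2)^2y''$ satisfies
\begin{equation}\label{leg}
\begin{split}
g&=(1-v^2)\left[2vy'-l(l+1)y\right],\\
g'&=-(l-1)(l+2)(1-v^2)y',\qquad g''=\lambda_ly,
\end{split}
\end{equation}
and substitution shows that $gY_{lm}$ solves Eq.~\eqref{eom}. For $l\ge2$ the Legendre functions $\LP_l$ and $\LQ_l$ on the interval $(-1,1)$ thus give the two modes
\begin{equation}
e_l:=(1-v^2)^2\LP_l'',\qquad o_l:=\tfrac12(1-v^2)^2\LQ_l''.
\end{equation}
We have $\LP_l(1)=1$ and $\LP_l'(1)=l(l+1)/2$, whereas $(1-v^2)\LQ_l'\to1$ and $(1-v^2)\LQ_l\to0$ as $v\to1$. Evaluating Eq.~\eqref{leg} in this limit we obtain
\begin{equation}\label{ends}
o_l(1)=1,\qquad e_l(1)=0,\qquad\Omega(o_lY_{lm},e_lY_{lm})=-\frac{\lambda_l}{8\pi}.
\end{equation}
The modes with $l=0,1$ are polynomials, and the general solution is:
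\begin{equation}\label{gen}
\begin{split}
f={}&\xi^0v+\boldsymbol\xi\cdot\omega+E(1+v^2)+(3v-v^3)\,\mathbf P\cdot\omega\\
&+\sum_{l\ge2,\,m}\left[q_{lm}o_l(v)-\frac{8\pi}{\lambda_l}p_{lm}e_l(v)\right]Y_{lm}(\omega).
\end{split}
\end{equation}
The constants are canonical coordinates, because
\begin{equation}\label{can}
\Omega(f,\tilde f)=\xi\cdot\tilde P-\tilde\xi\cdot P+\sum\left(q_{lm}\tilde p_{lm}-\tilde q_{lm}p_{lm}\right).
\end{equation}
Under the map $n\to-n$, which takes $(v,\omega)$ to $(-v,-\omega)$, the terms with $\xi$ and $q$ are odd, and those with $P$ and $p$ are even.

The series is well behaved up to $v=\pm1$. Indeed, differentiating Eq.~\eqref{eom} we see that each multipole $t(v)$ of $f_v$ obeys $(1-v^2)t''+l(l+1)t=0$, and hence
\begin{equation}
\frac{d}{dv}\left[(1-v^2)t'^2+l(l+1)t^2\right]=-2vt'^2.
\end{equation}
The bracket is therefore bounded by its value at $v=0$, which for smooth data falls off faster than any power of $l$. It follows that $f$, $f_v$ and all of their angular derivatives extend continuously to $v=\pm1$, and that $(1-v^2)f_{vv}$ vanishes there.

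The simplest solution is the {\it round wall} $f=\xi^0v+M(1+v^2)$ with $M>0$. According to Eq.~\eqref{TX} it is a sphere with radius $R$, where
\begin{equation}\label{round}
T=\xi^0+2Mv,\qquad R=M(1-v^2).
\end{equation}
It leaves a point with the speed of light, attains the area $4\pi M^2$, and returns to the point after the time $4M$. Each of these features has a counterpart for walls without symmetry.

Consider first the {\it rest surface} $v=0$. On this surface $d\mathbf X=B\,d\omega$, where $B:=DDf+f\,\mathbf 1$, and so its metric is $B^2-DT\otimes DT$. Suppose that the surface is convex, in the sense that $B$ is positive definite, and that it is spacelike. Then $|B^{-1}DT|<1$, and consequently $|DT|<\tr B$. Since $\Delta\omega=-2\omega$, Eq.~\eqref{EP} gives
\begin{equation}\label{pos}
|\mathbf P|=\tfrac12|\langle DT\rangle|<\tfrac12\langle\tr B\rangle=E.
\end{equation}
So {\it the four-momentum is timelike and future-directed}, and the wall has a mass $M:=\sqrt{-P\cdot P}$. If the same assumptions hold in the frame where $\mathbf P=0$, the area of the rest surface is
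\begin{equation}\label{iso}
\begin{split}
\int\det B\,\sqrt{1-|B^{-1}DT|^2}\,d\omega
&\le\int\det B\,d\omega=\int\left(f^2-\tfrac12|Df|^2\right)d\omega\\
&=4\pi M^2-\frac12\sum_{l\ge2,\,m}(l-1)(l+2)f_{lm}^2.
\end{split}
\end{equation}
Here $f_{lm}$ are the multipoles of $f$ at $v=0$, and we have used the identity
\begin{equation}\label{boch}
\int|DDf|^2d\omega=\int\left[(\Delta f)^2-|Df|^2\right]d\omega,
\end{equation}
as in the classical proof of Minkowski's inequality. \cite{sch} The area equals $4\pi M^2$ only if $DT$ and all $f_{lm}$ with $l\ge2$ vanish, that is, only for a round wall. The Lorentz invariant
\begin{equation}\label{area}
A:=4\pi M^2
\end{equation}
is thus the largest area which such a rest surface can have for a given mass. We call it the {\it maximal area}.

Consider next the two ends of the wall. By Eq.~\eqref{plane} the tangent planes at $(1,\omega)$ and at $(-1,-\omega)$ are the parallel null planes $T+\omega\cdot\mathbf X=z_\pm(\omega)$, where
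\begin{equation}
z_+(\omega):=f(1,\omega),\qquad z_-(\omega):=-f(-1,-\omega).
\end{equation}
Eqs.~\eqref{TX} and \eqref{eom} show that the corresponding points of the wall are
\begin{equation}\label{endsurf}
T=\tfrac12(\Delta+2)z_\pm,\qquad\mathbf X=(z_\pm-T)\,\omega+Dz_\pm.
\end{equation}
On the other hand, Eqs.~\eqref{ends} and \eqref{gen}, together with the parities of the modes, imply:
\begin{equation}\label{z}
z_\pm=\xi^0\pm2E+(\boldsymbol\xi\pm2\mathbf P)\cdot\omega+\sum_{l\ge2,\,m}q_{lm}Y_{lm}.
\end{equation}
The sum is the same at both ends. Inserting Eq.~\eqref{z} in Eq.~\eqref{endsurf} we arrive at
\begin{equation}\label{rec}
x(1,\omega)=x(-1,-\omega)+4P.
\end{equation}
{\it Whatever the shape of the wall, its final surface is its initial surface translated by $4P$.} We shall call one solution a {\it cycle}. The translates of a cycle by the integer multiples of $4P$ join into an infinite history, in which both the position and the tangent plane are continuous.

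We shall also need the area $\mathcal A$ of the end surface. Eq.~\eqref{endsurf} gives $d\mathbf X=-\omega\,dT+C\,d\omega$, where $C$ is the traceless part of $DDz_\pm$. The induced metric is therefore $C^2$, and the area element is $|\det C|\,d\omega=\frac12\tr(C^2)\,d\omega$. By Eq.~\eqref{boch},
\begin{equation}\label{endarea}
\mathcal A=\frac14\int z_\pm\,\Delta(\Delta+2)z_\pm\,d\omega=\frac14\sum_{l\ge2,\,m}\lambda_lq_{lm}^2.
\end{equation}
This functional is familiar from the theory of marginally trapped surfaces. \cite{pal} Being an area, it is Lorentz invariant.

\section{Quantization}

We take the odd variables $\xi$ and $q$ as the coordinates of the configuration space. For a number $\gamma>0$, to be determined presently, let $d\nu(q)$ be the product of the centered Gaussian measures in which $q_{lm}$ has the variance $2/(\gamma\lambda_l)$. Its formal density is $\exp(-\gamma\mathcal A)$. The Hilbert space of one cycle is
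\begin{equation}
\mathcal H:=L^2(d^4\xi\,d\nu)=L^2(\mathbb R^4)\otimes\mathcal F,
\end{equation}
where $\mathcal F=L^2(d\nu)$ is a Fock space, whose vacuum $|0\rangle$ is the constant function. The operators $\hat\xi$ and $\hat q$ act by multiplication, and
\begin{equation}
\hat P_\mu:=-i\frac{\partial}{\partial\xi^\mu},\qquad
\hat p_{lm}:=-i\left(\frac{\partial}{\partial q_{lm}}-\frac{\gamma\lambda_l}{4}q_{lm}\right).
\end{equation}
These obey the commutation relations required by Eq.~\eqref{can}, and Eq.~\eqref{gen} then defines the field $\hat f$.

This quantization is Poincar\'e covariant. A translation just shifts $\xi$. A Lorentz transformation $\Lambda$ commutes with $n\to-n$, and so it maps odd solutions to odd solutions. Since it also maps translations to translations, it acts as
\begin{equation}\label{lor}
q\to O_\Lambda q,\qquad\xi\to\Lambda\xi+b_\Lambda(q),
\end{equation}
with linear $O_\Lambda$ and $b_\Lambda$. The map $O_\Lambda$ preserves the quadratic form \eqref{endarea}, and hence the Gaussian measure $d\nu$. \cite{jan} The function $z_+=x\cdot(-1,\omega)$ transforms as a homogeneous function of degree one on the null cone. The components of $b_\Lambda(q)$ are therefore integrals of $\sum q_{lm}Y_{lm}$ against smooth functions, and they are defined for almost every $q$. Finally, $d^4\xi$ is invariant under both $\Lambda$ and shifts. So the Poincar\'e group preserves $d^4\xi\,d\nu$, and acts unitarily on $\mathcal H$. The momenta generate the shifts of $(\xi,q)$, and thus transform contragrediently to them. By the invariance of $\Omega$ so do their classical counterparts, and $\hat h$ is a scalar field.

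The number $\gamma$ is fixed by the usual requirement that the modes of short wavelength have positive frequency. In terms of the annihilation operators $\hat c_{lm}:=\sqrt{2/(\gamma\lambda_l)}\;\partial/\partial q_{lm}$, Eqs.~\eqref{leg} and \eqref{gen} give for the part of $\hat f_{vv}$ with $l\ge2$ the expression
\begin{equation}\label{modes}
\sum_{l\ge2,\,m}\sqrt{\frac{\lambda_l}{2\gamma}}\left[w_l(v)\,\hat c_{lm}+w_l^*(v)\,\hat c^\dagger_{lm}\right]Y_{lm},
\qquad w_l:=\LQ_l+4\pi i\gamma\,\LP_l.
\end{equation}
If we put $v=\cos\theta$, then $-\theta$ is the conformal time of the hyperboloid. For large $l$ we have, to the leading order, \cite{dlmf}
\begin{equation}
w_l\simeq\sqrt{\frac{\pi}{2l\sin\theta}}\,(\cos\Theta+8i\gamma\sin\Theta),\qquad
\Theta:=\left(l+\frac12\right)\theta+\frac\pi4.
\end{equation}
This has purely positive frequency if and only if
\begin{equation}\label{gamma}
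\gamma=\frac18,
\end{equation}
and we adopt this value. The vacuum wave function is then formally $\exp(-\mathcal A/16)$.

A single cycle lasts for a finite inertial time. We now make the following {\it postulate}: The wall exists at all times in every inertial frame, so that each cycle is followed by another. The variables of the next cycle are obtained from those of the previous one as $\hat O\to U^\dagger\hat OU$, where $U$ is unitary and commutes with the Poincar\'e group, and the position and the tangent plane of the wall are continuous at the junction.

By Eqs.~\eqref{endsurf} and \eqref{z}, continuity means that the new $z_-$ equals the old $z_+$, or
\begin{equation}\label{cont}
U^\dagger(\hat\xi-2\hat P)U=\hat\xi+2\hat P,\qquad U^\dagger\hat q_{lm}U=\hat q_{lm}.
\end{equation}
One solution is
\begin{equation}
U_0:=\exp(2i\hat M^2),\qquad\hat M^2:=-\hat P\cdot\hat P,
\end{equation}
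because $U_0^\dagger\hat\xi U_0=\hat\xi+4\hat P$. It describes the periodic history found in Section 3. However, Eq.~\eqref{cont} says nothing about the infinitely many momenta $\hat p_{lm}$, and one might expect an infinite ambiguity. A similar matching problem occurs at cosmological singularities. \cite{tt} We shall now show that the only ambiguity is a phase.

Let $U$ satisfy the postulate, and put $V:=UU_0^\dagger$. By Eq.~\eqref{cont}, $V$ commutes with $\hat\xi-2\hat P$ and with every $\hat q_{lm}$. It commutes with the translations, and so, by the Weyl relations, also with $\hat\xi$. The bounded functions of $\xi$ and $q$ form a maximal commutative algebra on $\mathcal H$, and therefore $V$ is the multiplication by such a function. Translation invariance makes this function independent of $\xi$, and by Eq.~\eqref{lor} it is then a Lorentz invariant vector of $\mathcal F$.

Suppose that this vector had a non-zero component with $j\ge1$ particles. That component would itself be invariant, and its one-particle density matrix would be a non-zero trace class operator commuting with the Lorentz group. An eigenspace belonging to a non-zero eigenvalue would carry a finite-dimensional unitary representation of the Lorentz group, and every such representation is trivial. But the one-particle space contains only the angular momenta $l\ge2$, and none of its non-zero vectors is invariant even under rotations. Hence the function is a constant, and we have shown that {\it the only continuations satisfying the postulate are}
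\begin{equation}\label{U}
U=\exp\left(2i\hat M^2-2\pi i\epsilon\right),\qquad0<\epsilon\le1.
\end{equation}

Successive cycles are thus translates of each other by $4P$. If $P$ were spacelike, there would be a frame with $E=0$, in which the entire history fits in the time interval of a single cycle. The postulate therefore excludes negative values of $M^2$. The null cone has measure zero, and since the next cycle is to lie to the future of the previous one, we are left with the interior of the future light cone. By Eqs.~\eqref{round} and \eqref{pos} this is also precisely the set of the four-momenta of the walls which have a convex, spacelike rest surface in some frame.

It remains to observe that the vectors $\Psi$ and $U\Psi$ describe the same history. They differ only in which of its cycles is called the first. The physical states must consequently satisfy
\begin{equation}\label{constraint}
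U\Psi=\Psi.
\end{equation}
We impose this constraint by group averaging. \cite{hig} In the momentum representation, let $\Psi_1(P)$ and $\Psi_2(P)$ be smooth $\mathcal F$-valued functions with compact support inside the future light cone. Using $d^4P=dM^2\,d^3P/2E$ and the Poisson summation formula we find:
\begin{equation}\label{phys}
\sum_{k=-\infty}^\infty\langle\Psi_1|U^k\Psi_2\rangle
=\pi\sum_{N=0}^\infty\ \int\limits_{M^2=\pi(N+\epsilon)}\frac{d^3P}{2E}\,\langle\Psi_1(P)|\Psi_2(P)\rangle_{\mathcal F}.
\end{equation}
The physical Hilbert space is therefore the direct sum, over $N$, of the spaces of square integrable $\mathcal F$-valued functions on the mass shells $M^2=\pi(N+\epsilon)$. The Poincar\'e group acts unitarily on each summand. So {\it the maximal area $\hat A=4\pi\hat M^2$ is a positive operator with the pure point spectrum}
\begin{equation}\label{spec}
A=4\pi^2(N+\epsilon),\qquad N=0,1,2,\dots
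\end{equation}
In the SI units the spacing is $4\pi^2\hbar G/c^3$. It is the same for all shapes of the wall, and for all admissible continuations.

The round wall shows what has become of the parameter $L$ in Eq.~\eqref{old}. At a fixed inertial time Eq.~\eqref{round} gives $\xi^0=T-2Mv$, and the symplectic form is
\begin{equation}
-d\xi^0\wedge dM=d(2\tanh\phi)\wedge d\left(\frac{A}{8\pi}\right).
\end{equation}
In Ref.~\cite{mak} the variable conjugate to $A/8\pi$ is $\phi$, whose range has to be cut off. Here it is $2\tanh\phi$, which covers an interval of length $L=4$ while $\phi$ runs over all real numbers. The finite interval is provided by the speed of light, and $16\pi^2/L=4\pi^2$, in agreement with Eq.~\eqref{spec}.

\section{Unruh Effect}

We now consider an observer who rides on the wall at a fixed $\omega$. Eq.~\eqref{TX} implies
\begin{equation}
\frac{\partial x}{\partial\phi}=\rho\,(\cosh\phi,\,-\omega\sinh\phi)+(1-v^2)\,(0,DT),
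\end{equation}
where
\begin{equation}\label{rho}
\rho:=\frac{\partial^2h}{\partial\phi^2}-h=(1-v^2)^{3/2}f_{vv}.
\end{equation}
When $DT$ vanishes along the world line, $\rho$ is the proper time per unit boost angle, or the inverse of the proper acceleration. The operator $\hat\rho$ does not involve $\hat\xi$. After a smearing in $\phi$ it therefore acts on each mass shell, and is an observable of the physical Hilbert space.

We first need states in which the observer accelerates uniformly. Let us put $\omega_0:=(-1,0,0)$, and look for solutions which depend only on the transverse components $y:=(n^Y,n^Z)$ of the normal, in the region where $|y|<1$ and $n^X<0$. They are invariant under the boosts along the $X$-axis, and Eq.~\eqref{KG} reduces to
\begin{equation}
(\delta_{ij}-y_iy_j)\,\partial_i\partial_jh-3y_i\,\partial_ih+3h=0.
\end{equation}
Substitution of a power series gives, for any $a>0$ and any real $\beta$, the solution
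\begin{equation}\label{static}
h=-\frac1a\,{}_2F_1\!\left(\tfrac32,-\tfrac12;1;|y|^2\right)
+\frac\beta2\,(y_1^2-y_2^2)\;{}_2F_1\!\left(\tfrac52,\tfrac12;3;|y|^2\right).
\end{equation}
By Eq.~\eqref{wall} the wall is $x=(h-y_i\partial_ih)\,n+(0,0,\partial_1h,\partial_2h)$. The world line $\omega=\omega_0$ is thus
\begin{equation}
x=\frac1a(\sinh\phi,\cosh\phi,0,0).
\end{equation}
It has $\rho=1/a$, the proper acceleration $a$, and the proper time $\tau=\phi/a$.

On this world line the eigenvalues of $r$ are $-1/a$ and $1/(2a)\pm\beta$. For large $\beta$ we have $\det r>0$, and spacetime lies on the side away from the Rindler horizon. If we put $y=\eta/\beta$ and let $\beta\to\infty$ with $\eta$ bounded, then $(Y,Z)\to(\eta_1,-\eta_2)$ and $X^2-T^2\to1/a^2$. In this limit we recover the accelerating plane of Ref.~\cite{mak}.

Any finite part $|\phi|\le\Phi$ of the motion occurs on every area level. That part depends only on the data at $\phi=0$ in the cap around $\omega_0$ with the angular radius $\arcsin(\tanh\Phi)<\pi/2$. We multiply the data of Eq.~\eqref{static} by a smooth function which equals one near this cap and has its support in the open hemisphere around $\omega_0$. By Eq.~\eqref{EP} we may then give $P$ any value we please by adding smooth data, affine in $P$, in the opposite hemisphere. The resulting $q_{lm}(P)$ and $p_{lm}(P)$ fall off rapidly with $l$, and define a coherent state $|q(P),p(P)\rangle$ of $\mathcal F$. For any normalized function $\psi$ on the $N$th mass shell,
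\begin{equation}\label{state}
\Psi(P)=\psi(P)\,|q(P),p(P)\rangle
\end{equation}
is a normalized eigenstate of $\hat A$. The field is linear, and for every $P$ its mean gives $\rho=1/a$ on our part of the world line. Hence the correlation functions of $\hat\rho-1/a$ there are exactly the vacuum correlation functions of
\begin{equation}
\delta\hat\rho(\phi):=\frac{2}{\cosh^3\phi}\sum_{l\ge2,\,m}\sqrt{\lambda_l}\left[w_l(v)\,\hat c_{lm}+w_l^*(v)\,\hat c^\dagger_{lm}\right]Y_{lm}(\omega_0),
\end{equation}
where we have used Eqs.~\eqref{modes}, \eqref{gamma} and \eqref{rho}. They do not depend on $N$, $\psi$ or $\beta$, and so they persist in the limit of a plane.

The sum over the modes can be carried out. For a smooth, complex function $\chi$ with compact support we put $\delta\hat\rho[\chi]:=\int\chi\,\delta\hat\rho\,d\phi$. The addition theorem of the spherical harmonics gives
\begin{equation}\label{sum}
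\big\|\delta\hat\rho[\chi]\,|0\rangle\big\|^2=\frac1\pi\sum_l(2l+1)\lambda_l|G_l|^2,\qquad
G_l:=\int\frac{\chi(\phi)\,w_l^*(\tanh\phi)}{\cosh^3\phi}\,d\phi.
\end{equation}
We may include $l=0,1$ in the sum, since $\lambda_0=\lambda_1=0$. For $\gamma=1/8$, Neumann's integral \cite{dlmf} states that
\begin{equation}
w_l^*(v)=\LQ_l(v)-\frac{i\pi}2\LP_l(v)=\frac12\int_{-1}^1\frac{\LP_l(t)\,dt}{v-t+i0}.
\end{equation}
So the numbers $(2l+1)G_l$ are the Legendre coefficients of
\begin{equation}
G(t):=\int\frac{\chi(\phi)\,d\phi}{\cosh^3\phi\,(\tanh\phi-t+i0)}.
\end{equation}
This function is smooth on $[-1,1]$, because in the variable $v$ it is the convolution of a test function with a distribution. By Eq.~\eqref{leg}, the $\LP_l$ are eigenfunctions of $\partial_t^2(1-t^2)^2\partial_t^2$ with the eigenvalues $\lambda_l$. Parseval's formula therefore turns Eq.~\eqref{sum} into
\begin{equation}\label{conv}
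\begin{split}
\big\|\delta\hat\rho[\chi]\,|0\rangle\big\|^2
&=\frac1{2\pi}\int_{-1}^1(1-t^2)^2|G''(t)|^2dt\\
&=\frac2\pi\int_{-\infty}^\infty\left|\int\frac{\chi(\phi)\,d\phi}{\sinh^3(s-\phi-i0)}\right|^2ds.
\end{split}
\end{equation}
In the last step we have put $t=\tanh s$, and used $\tanh\phi-\tanh s=\sinh(\phi-s)/(\cosh\phi\cosh s)$.

The inner integral is a convolution. Shifting the contour by $-i\pi/2$ we obtain the Fourier transform of its kernel:
\begin{equation}
\int\frac{e^{-iks}\,ds}{\sinh^3(s-i0)}
=-ie^{-\pi k/2}\int\frac{e^{-iks}\,ds}{\cosh^3s}
=-\frac{i\pi(1+k^2)}{e^{\pi k}+1}.
\end{equation}
Plancherel's theorem, applied to Eq.~\eqref{conv}, now gives the exact two-point function
\begin{equation}
\langle0|\delta\hat\rho(\phi)\,\delta\hat\rho(\phi')|0\rangle=\int\frac{dk}{2\pi}\,F(k)\,e^{ik(\phi-\phi')},
\end{equation}
where
\begin{equation}\label{F}
F(k)=\frac{2\pi(1+k^2)^2}{(e^{\pi k}+1)^2}
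=2\pi(1+k^2)^2\tanh\left(\frac{\pi k}2\right)\frac1{e^{2\pi k}-1}.
\end{equation}

Eq.~\eqref{F} is a Planck factor multiplied by a spectral density which is odd in $k$. In particular,
\begin{equation}
F(k)=e^{-2\pi k}F(-k),
\end{equation}
which is the Kubo-Martin-Schwinger condition with the period $2\pi$ in the boost angle. Since the state is Gaussian, the higher correlation functions are thermal as well. If a detector with the energy gap $\mathcal E$ is coupled weakly to $\hat\rho-1/a$ for a long proper time, its excitation and de-excitation rates are proportional to $F(\mathcal E/a)$ and $F(-\mathcal E/a)$. Their ratio is $\exp(-2\pi\mathcal E/a)$ for every $\mathcal E$. We conclude that {\it in the states \eqref{state} the fluctuations of the wall are exactly thermal at the Unruh temperature}
\begin{equation}
T_U=\frac a{2\pi}.
\end{equation}
The result has a simple geometric reading. The normal of the observer moves along a geodesic of the de Sitter space $n\cdot n=1$, with $\phi$ as the proper time. The Gibbons-Hawking temperature $1/2\pi$ of that space \cite{gh2} becomes $a/2\pi$ when it is measured with the clock of the observer.

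\section{Concluding Remarks}

We have solved and quantized the Gibbons-Hawking action of a closed boundary of flat spacetime, keeping all of its shape modes. The theory yields the area spectrum
\begin{equation}
A=4\pi^2(N+\epsilon)
\end{equation}
and the thermal spectrum \eqref{F}. The difficulties of Ref.~\cite{mak} do not arise. The area is positive because a wall which exists at all times cannot have a spacelike four-momentum. The spacing is fixed by the period $4P$ in Eq.~\eqref{rec}, and the temperature by the positive frequency of the short waves. In particular, the Unruh effect requires neither the spacing $4\ln2$ nor a largest boost angle, and the model gives no reason to expect a maximum energy for particles.

The limits of these results should be kept in mind. Our model contains no bulk gravitons, and it admits walls with cusps and self-intersections. The discreteness rests on the postulate of Section 4: for a single cycle the mass spectrum is continuous, in accordance with the known dependence of singular quantum systems on the choice of time. \cite{gd} The offset $\epsilon$ remains undetermined, although it affects neither the spacing nor the temperature. The quantized observable is the maximal area \eqref{area}, and we have not constructed area operators for arbitrary pieces of the wall. Nor does our wall consist of finitely many constituents. Every area level contains a whole Fock space, and so no value for the entropy follows.

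The most interesting open question is whether the recurrence \eqref{rec} survives when the spacetime outside of the wall is allowed to curve. If it does, the argument of Section 4 might carry the area spectra of the spherical models over to horizons without symmetry.

\end{document}
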